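\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[final]{hyperref}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Absence of collapse for 3d DKG]{Absence of collapse for the Dirac-Klein-Gordon equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conservation of charge gives global solutions of the Dirac-Klein-Gordon equations in one and two dimensions. In three dimensions the charge is critical and the large data problem is open. Here we prove, for all masses and with no smallness or symmetry assumption, that a singularity cannot form by collapse: no fixed amount of charge can stay concentrated at the length scale set by the $H^1$ norm of the spinor. The reason is a Liouville theorem, which states that the massless system has no solitary waves, breathers or other bound states with spinor bounded in $H^1$.
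\end{abstract}

\maketitle

\section{Introduction}
On $\R^{1+3}$, the Dirac-Klein-Gordon system (DKG) is
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
\D\psi&=i(\phi-M)\beta\psi, &\qquad&(\D=\partial_t+\alpha\cdot\nabla)\\
(\square+m^2)\phi&=\ip{\beta\psi}{\psi}, &&(\square=\partial_t^2-\Delta)
\end{aligned}
\right.
\end{equation}
and we prescribe data
\begin{equation}\label{Data}
\psi(0)\in H^2,\qquad \phi(0)\in H^2,\qquad \partial_t\phi(0)\in H^1.
\end{equation}
The spinor $\psi$ takes values in $\C^4$, the field $\phi$ is real, $M,m\ge0$, and $\ip uv=v^\dagger u$. In terms of the Pauli matrices $\sigma^j$ we take
$$
\alpha^j=\begin{pmatrix}\sigma^j&0\\0&-\sigma^j\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
$$
There is a unique solution with the regularity \eqref{Data} on a maximal interval $[0,T)$. It conserves the charge $\norm{\psi(t)}_{L^2}^2$ and an energy which is not bounded below.

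Global existence was proved by J.~Chadam \cite{c1973} in one dimension and by A.~Gr\"unrock and H.~Pecher \cite{gp2010} in two, where S.~Selberg and A.~Tesfahun \cite{st2013} added unconditional uniqueness in the charge class. In three dimensions the charge is invariant under the scaling
\begin{equation}\label{scaling}
(\psi,\phi)\mapsto\bigl(R^{3/2}\psi(Rt,Rx),\,R\phi(Rt,Rx)\bigr)
\end{equation}
of the massless system. Local well-posedness holds almost down to this regularity \cite{dfs2007}. Global solutions are known for small data \cite{bh2017,w2015} and near special solutions \cite{cg1974,ch2018b,cdlz2024}. For large solutions, T.~Candy and S.~Herr \cite{ch2018a} proved scattering under a bound on a space-time norm. Whether $T=\infty$ in general is open; see \cite{b2026} for a recent account.

Focusing equations with critical charge typically break down by \emph{collapse}: a definite amount of charge shrinks to a point, and its size is the reciprocal of the frequency of the solution. This happens for the nonlinear Schr\"odinger equation \cite{w1989} and for the boson star equation \cite{fl2007,ll2011}, in which the Dirac operator is replaced by $\sqrt{M^2-\Delta}$. The Yukawa force in DKG is attractive and does produce stationary states \cite{egs1996}, so one may ask whether DKG collapses too. We show that it does not. Put
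$$
N(t)=1+\sup_{0\le s\le t}\norm{\psi(s)}_{H^1}.
$$

\begin{theorem}\label{Thm-main}
Let $M,m\ge0$ and suppose $T<\infty$. Then $N(t)\to\infty$ as $t\to T$, and there are times $t_n\to T$ such that
$$
\sup_{x}\int_{\abs{y-x}\le L/N(t_n)}\abs{\psi(t_n,y)}^2\,dy\to0\quad\text{for every }L>0,
$$
and
$$
\frac{\norm{\phi(t_n)}_{L^\infty}+\norm{\psi(t_n)}_{L^3}^2}{N(t_n)}\to0.
$$
\end{theorem}

The last quotient is always bounded, and the theorem says that a solution can be continued as long as it is bounded \emph{below}. This excludes blow-up in which a concentrating profile, or several, accounts for the size of $N(t)$. The rate of concentration and the motion of the centres are arbitrary, and the profiles may depend on time.

Masses disappear under concentration, so the heart of the matter is the massless system. We call a distributional solution \emph{bounded} if $\psi\in L^\infty_tH^1_x$, $\phi\in L^\infty_tL^6_x$ and $\nabla_{t,x}\phi\in L^\infty_tL^2_x$.

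\begin{theorem}\label{Thm-main-2}
If $M=m=0$, every bounded solution on $[0,\infty)\times\R^3$ satisfies
$$\liminf_{t\to\infty}\norm{\psi(t)}_{L^3}=0.$$
\end{theorem}

Thus there are no solitary waves, breathers or multi-solitons in this class, however large. For positive masses the statement is false, by \cite{egs1996}.

We do not prove that $T=\infty$. Theorem \ref{Thm-main} leaves open singularities at which the frequency $N(t)$ is, along a sequence of times, much larger than the inverse size of the concentrating charge. This could happen if that charge is accelerated towards the speed of light, if its size oscillates wildly, or if a vanishing amount of charge dominates the $H^1$ norm.

The proof follows the compactness and rigidity scheme of Kenig and Merle \cite{km2008}. As no coercive virial identity is available, rigidity comes from unique continuation. We first improve the regularity of a hypothetical bound state step by step, as in \cite{z2000,st2013}, using the null structure of \cite{dfs2007} and the absence of radiation (compare \cite{dkm2013}). We then show that it moves with constant velocity and is static in its rest frame, and a Pohozaev identity finishes the argument. The principle that non-radiating fields are stationary is taken from Alexakis and Schlue \cite{as2018}, and our Carleman estimate is a variant of one in \cite{ass2016}.

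Some notation: points of $\R^{1+3}$ are $X=(t,x)$, and $\partial=\nabla_{t,x}$. Balls and Sobolev spaces refer to space-time unless a time is fixed. We put $\delta_hu=u(\cdot+h)-u$. The symbols $\lesssim$ and $\approx$ have their usual meaning, with constants that may depend on the solution. An exponent $s-$ or $s+$ means $s-\eps$ or $s+\eps$ for every $\eps>0$.

\section{Null structure and bilinear estimates}\label{section2}
Until Section \ref{section5} we take $M=m=0$. Write $\sigma=\ip{\beta\psi}{\psi}$. Squaring the Dirac equation gives
\begin{equation}\label{square}
\square\psi=i\beta(\D\phi)\psi-\phi^2\psi.
\end{equation}
Both theorems will be reduced to the following one.

\begin{theorem}\label{Thm-rigid}
Let $(\psi,\phi)$ be a bounded solution on $\R^{1+3}$. Suppose there are points $x(t)$ such that, with $d(t,x)=1+\abs{x-x(t)}$,
$$
q(R):=\sup_t\int_{d\ge R}\abs{\psi(t,x)}^2\,dx\to0\quad\text{as }R\to\infty.
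$$
Then $\psi=0$.
\end{theorem}

For a covector $p=(p_0,p')$ with $p_0\ge\abs{p'}$ put $p[\psi]=\ip{(p_0+\alpha\cdot p')\psi}{\psi}\ge0$. Since $\beta$ exchanges the ranges of the projections $P_\pm(\omega)=\frac12(I\pm\alpha\cdot\omega)$, $\abs\omega=1$, we have the null estimates
\begin{equation}\label{null}
\begin{aligned}
\abs{\ip{\beta\psi}{\chi}}&\le\abs{P_-(\omega)\psi}\abs\chi+\abs\psi\abs{P_-(\omega)\chi},\\
(p_0^2-\abs{p'}^2)^{1/2}\abs{\ip{\beta\psi}{\chi}}&\le p[\psi]^{1/2}p[\chi]^{1/2}.
\end{aligned}
\end{equation}

A \emph{clock} is a smooth function $\theta:\R^{1+3}\to[0,1]$ with $\partial_t\theta\ge\abs{\nabla\theta}$. A \emph{causal curve} is a curve $(t,y(t))$ with $\abs{\dot y}\le1$; its proper time is $d\tau=(1-\abs{\dot y}^2)^{1/2}dt$. Taking suprema over clocks $\theta$ and causal curves $\gamma$, define
$$
\norm\psi_\Q^2=\sup_\theta\int d\theta[\psi]\,dX,\qquad
\norm F_{\Q^*}=\sup_{\norm\chi_\Q\le1}\int\abs{\ip F\chi}\,dX,\qquad
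\norm V_\A=\sup_\gamma\int_\gamma\abs V\,d\tau.
$$
We write $\norm V_{\A(\Omega)}=\norm{1_\Omega V}_\A$. The norms of $\psi$, $\D\psi$ and $\phi$ in $\Q$, $\Q^*$ and $\A$ are invariant under \eqref{scaling}. The $\Q$ norm bounds the $L^\infty_tL^2_x$ norm and the flux through any light cone, and $\norm F_{\Q^*}\le\norm F_{L^1_tL^2_x}$.

Let $G_\pm$ and $E_\pm$ be the retarded and advanced solution operators of $\square$ and $\D$. Their kernels are supported on the light cone, and $G_+f(t,x)=\frac1{4\pi}\int f(t-r,y)r^{-1}dy$ with $r=\abs{x-y}$.

\begin{lemma}\label{Lemma-basic}
We have $\norm{V\beta\psi}_{\Q^*}\le\norm V_\A\norm\psi_\Q$. If $\D\psi=iV\beta\psi+F$ with $V$ real and bounded, then $\norm\psi_\Q\le\norm{\psi(0)}_{L^2}$ when $F=0$, and $\norm\psi_\Q\le2\norm F_{\Q^*}$ when $\psi$ vanishes for all large positive, or all large negative, times.
\end{lemma}
\begin{proof}
Let $\theta(X)$ be the supremum of $\int\abs V\,d\tau$ over causal curves ending at $X$. Then $0\le\theta\le\norm V_\A$, and the derivative of $\theta$ along each future unit timelike vector is at least $\abs V$. Mollify and use \eqref{null} and Fatou's lemma. For the other claims, note that the current $(\abs\psi^2,\ip{\alpha\psi}\psi)$ has divergence $2\operatorname{Re}\ip F\psi$, and integrate this against $\theta$ or $1-\theta$.
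\end{proof}

The integral of $\abs f^2$ over a sphere of radius $r$ in $\R^3$ is
\begin{equation}\label{trace}
\lesssim\min\bigl(r\norm{\nabla f}_{L^2}^2,\ \norm f_{L^2}\norm{\nabla f}_{L^2}\bigr).
\end{equation}
Let $G^R_\pm$ be the part of $G_\pm$ with $R\le r<2R$. By \eqref{null}, \eqref{trace} and the flux bound, a solution with $\norm{\nabla\psi(t)}_{L^2}\le N$ satisfies
\begin{equation}\label{dyadic}
G^R_\pm\abs\sigma\lesssim\min\bigl(RN^2,(N/R)^{1/2}\bigr).
\end{equation}

\begin{lemma}\label{Lemma-far}
Let $B$ be a ball of radius $\ell$, and let $\Omega$ be a set at distance at least $R$ from $B$. Then
$$
\norm{G_\pm(1_\Omega\abs{\ip{\beta\psi}\chi})}_{\A(B)}\lesssim\frac{\ell^{1/2}}R\bigl(\norm\psi_\Q\norm\chi_{L^2(\Omega)}+\norm\chi_\Q\norm\psi_{L^2(\Omega)}\bigr).
$$
\end{lemma}
\begin{proof}
Let $C_t$ be the past (or future) cone of the point $(t,y(t))$ of a causal curve in $B$, with the measure $dy$. These cones sweep out space-time with Jacobian at least $1-\abs{\dot y}\ge\frac12(1-\abs{\dot y}^2)$. Hence, for any set $\Omega$,
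\begin{equation}\label{sweep}
\int\norm\chi_{L^2(C_t\cap\Omega)}\,d\tau\lesssim\ell^{1/2}\norm\chi_{L^2(\Omega)}.
\end{equation}
Combine this with \eqref{null} and the flux bound on $C_t$.
\end{proof}

The next lemma says that a bounded free wave is transparent to spinors of high frequency. It is a form of trilinear compensated compactness \cite{jmr1995}. For compactly supported $\psi$ put $\norm\psi_Y=\norm{\D\psi}_{\Q^*}$, so that $\norm\psi_\Q\le2\norm\psi_Y$.

\begin{lemma}\label{Lemma-transp}
Let $B$ be a ball and $\eps>0$. There is $C$ such that, if $\abs V\le1$ and $\square V=0$ in $2B$ and $\psi,\chi$ are supported in $B$, then
$$
\Bigl|\int V\ip{\beta\psi}\chi\,dX\Bigr|\le\eps\norm\psi_Y\norm\chi_Y+C\bigl(\norm\psi_{H^{-1}}\norm\chi_Y+\norm\psi_Y\norm\chi_{H^{-1}}\bigr).
$$
\end{lemma}
\begin{proof}
It suffices to show that the integral tends to zero along sequences with $\psi,\chi$ bounded in $Y$ and weakly null. Let $U(s)$ be the free Dirac group. Testing $\D\psi$ against piecewise free solutions gives
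$$\sum_k\norm{\psi(t+ks)-U(s)\psi(t+ks-s)}_{L^2}^2\lesssim1.$$
So we make an error $O(\delta^{1/2})$ in $L^2$ if we replace $\psi$ by a smooth average of $U(s)\psi(t-s)$ over $0<s<\delta$, and likewise $\chi$. Afterwards the half waves $P_\pm(\xi/\abs\xi)\widetilde\psi$ are bounded in $L^2$ with any power of $\angles{\tau\pm\abs\xi}$ as weight. Being locally a free wave, $V$ has the same property with $\angles{\abs\tau-\abs\xi}$ after a cutoff.

For fixed $L$, the parts of $\psi,\chi$ with $\abs\xi\le L$ tend to zero in $L^2$. Decompose the rest according to the sign and to caps of size $\vartheta$ containing $\pm\xi/\abs\xi$. Neighbouring caps contribute $O(\vartheta)$ in total, by \eqref{null} and $\abs V\le1$. For the other pairs the angle estimate of \cite{dfs2007} (see \cite[Lemma 2.2]{st2013}) gives
$$
\vartheta^2\min(\abs\xi,\abs{\xi'})\lesssim\angles{\abs{\tau-\tau'}-\abs{\xi-\xi'}}+\angles{\tau\pm_1\abs\xi}+\angles{\tau'\pm_2\abs{\xi'}}.
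$$
Using this twice and putting the factor of lower frequency in $L^2_tL^\infty_x$, we bound their contribution by $C_\delta\vartheta^{-4}L^{-1/2}$. Now let $L\to\infty$, $\vartheta\to0$ and $\delta\to0$, in this order.
\end{proof}

The main bilinear estimate is scale invariant. Its proof is a computation on light cones, in the spirit of \cite{em1982}.

\begin{theorem}\label{Thm-prod}
For compactly supported $\psi,\chi\in H^1(\R^{1+3})$,
$$\norm{G_\pm\ip{\beta\psi}\chi}_\A\lesssim\norm\psi_Y\norm\chi_Y.$$
\end{theorem}
\begin{proof}
By mollification and \eqref{trace} we may assume the spinors smooth, and by time reversal it suffices to treat $G_+$. The map $(v^1,v^2)\mapsto(\overline{v^2},-\overline{v^1})$ turns the lower half of a Dirac spinor into an upper half and preserves the norms. So it suffices to estimate $G_+\det(u_1,u_2)$ for $\C^2$-valued $u_1,u_2$, where now $\alpha^j=\sigma^j$.

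For $z\in\C$ let $\lambda=(1,z)^T$, $\mathbf e=(0,1)^T$ and $n=(\lambda^\dagger\lambda,\lambda^\dagger\alpha\lambda)$. The past cone of $X$ consists of the points $X-sn$, $s>0$, and $G_+F(X)=\pi^{-1}\iint F\,s\,ds\,dz$, with $dz$ the area measure. On the cone write $u=w\lambda+g\mathbf e$ and $f=\lambda^\dagger\D u$. Since $\lambda^\dagger\D\lambda=n\cdot\partial$ and $\lambda^\dagger\D\mathbf e=\partial_zn\cdot\partial$, we get $\partial_s(sw)+\partial_zg=-sf$. Thus
\begin{equation}\label{dbar}
\partial_zA=sw-b,\qquad\text{where}\quad A=\int_s^\infty g\,ds',\quad b=\int_s^\infty s'f\,ds'.
\end{equation}
Here $A=O(1/\abs z)$ as $z\to\infty$. We have $\det(u_1,u_2)=w_1g_2-g_1w_2$. Substitute $sw=\partial_zA+b$ and $g=-\partial_sA$ and integrate by parts. The terms without $b$ give $\iint\partial_s(A_1\partial_zA_2)=\int A_1(0)b_2(0)\,dz$, where $(0)$ means $s=0$. Altogether,
\begin{equation}\label{cone}
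\pi G_+\det(u_1,u_2)(X)=\iint\bigl[f_1(A_2(0)-A_2)+f_2A_1\bigr]\,s\,ds\,dz.
\end{equation}

Let $X=\gamma(\tau)$ run along a causal curve, which we may take smooth and timelike. Let $\nu>0$ be the Minkowski product of $d\gamma/d\tau$ and $n$. The map $(\tau,s,z)\mapsto\gamma(\tau)-sn$ is injective with Jacobian $4s^2\nu$. Given $\eta(\tau,s,z)$, consider the spinor $\chi_\eta=\eta\lambda/(s\nu)$, extended by zero. For any clock $\theta$,
\begin{equation}\label{test}
\begin{aligned}
\iiint s\abs f\abs\eta\,ds\,dz\,d\tau&\le\tfrac14\norm u_Y\norm{\chi_\eta}_\Q,\\
\int d\theta[\chi_\eta]\,dX&=4\iiint\frac{\abs\eta^2}\nu\abs{\partial_s\theta}\,ds\,dz\,d\tau.
\end{aligned}
\end{equation}
By \eqref{cone} it remains to prove $\norm{\chi_\eta}_\Q\lesssim\norm u_Y$ for $\eta=A(0)$ and $\eta=A$.

Let $b^*=\int_0^\infty s\abs f\,ds$. Taking $\eta$ independent of $s$ in \eqref{test} and using duality, we get $\iint(b^*)^2\nu\,dz\,d\tau\lesssim\norm u_Y^2$. Since $\int\nu^{-2}dz=\pi$, H\"older's inequality and the Hardy-Littlewood-Sobolev inequality in the plane give, for $\eta$ vanishing at infinity,
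\begin{equation}\label{HLS}
\int\abs\eta^2\nu^{-1}dz\lesssim\norm\eta_{L^4}^2\lesssim\norm{\partial_z\eta}_{L^{4/3}}^2\lesssim\int\abs{\partial_z\eta}^2\nu\,dz.
\end{equation}
As $\abs{\partial_zA(0)}\le b^*$, this settles the case $\eta=A(0)$.

For $\eta=A$ we may assume that the matrix $P=\D\theta$ is positive definite. Write the level set $\theta=c$ on the cone as $s=s_c(z)$, and let $A_c(z)=A(s_c(z),z)$, with $A_c=0$ on generators missing the level set. Since $\partial_s\theta=-\lambda^\dagger P\lambda$ and $\partial_z\theta=-s\lambda^\dagger P\mathbf e$, \eqref{dbar} gives
$$
\partial_zA_c=s\frac{\lambda^\dagger Pu}{\lambda^\dagger P\lambda}-b,\qquad
\abs{\partial_zA_c}^2\le2s^2\frac{d\theta[u]}{\abs{\partial_s\theta}}+2(b^*)^2.
$$
Apply \eqref{HLS} to $A_c$ and integrate in $\tau$ and $c\in(0,1)$. By \eqref{test} we obtain $\int d\theta[\chi_A]\lesssim\int d\theta[u]+\norm u_Y^2\lesssim\norm u_Y^2$.
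\end{proof}

\section{Proof of rigidity: regularity}\label{section3}
We begin the proof of Theorem \ref{Thm-rigid}, assuming $\psi\ne0$. A bounded solution has $\partial_t\psi\in L^\infty_tL^2_x$. Hence any sequence of translates $(\psi,\phi)(t_n+t,x(t_n)+x)$ has a subsequence along which the spinors converge in $H^{3/4}(\R^3)$, locally uniformly in time, and the fields converge weakly. The limit satisfies the same hypotheses and has the same charge, so we may replace the solution by any such \emph{limit}.

Write $w\in S^s$ if $\abs{\partial^kw}\lesssim d^{-s-k}$ for all $k\ge0$. The aim of this section is to find a limit with
\begin{equation}\label{symbol}
\psi\in S^{3/2},\qquad\phi\in S^1.
\end{equation}

\subsection{Preliminary reductions}
By \eqref{dyadic}, $G_\pm\sigma$ is bounded and continuous, and it behaves continuously under limits. The difference $\phi-G_\pm\sigma$ is the limit of the free waves which have the data of $\phi$ at times tending to $\mp\infty$. It is therefore a free wave of finite energy, and it disperses. After passing to a limit with $t_n\to\infty$ we have
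\begin{equation}\label{retadv}
\phi=G_+\sigma=G_-\sigma,
\end{equation}
and this is inherited by further limits.

Finite speed of propagation gives $\abs{x(t)-x(s)}\le\abs{t-s}+C$. We claim that $\abs{x(t+n)-x(t)}\le n-1$ for some integer $n$ and all $t$. Otherwise there are intervals of length $n\to\infty$ and unit vectors $\omega_n\to\omega$ such that $t-\omega_n\cdot x(t)$ has bounded oscillation on them. By the flux bound, the integral of $\abs{P_-(\omega_n)\psi}^2$ over the part of $\{d\le n^{1/2}\}$ above such an interval is $O(n^{1/2})$. It is thus $o(1)$ above a subinterval of length $n^{1/4}$, and some limit has $P_-(\omega)\psi=0$. Then $\sigma=0$ and $\phi=0$, so $\psi$ is a nonzero free solution which does not disperse. This is absurd.

Interpolating linearly, we may therefore assume that $x(t)$ is Lipschitz with constant $\kappa<1$. Let $\hat x$ be the direction of $x-x(t)$ and $c_0=\frac12(1-\kappa^2)^{1/2}$. For $\abs\omega=1$ and $r\ge0$,
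\begin{equation}\label{good}
d\bigl(X\pm r(1,\omega)\bigr)\gtrsim d(X)+r\qquad\text{if }\pm\omega\cdot\hat x\ge-c_0.
\end{equation}
So every null line through $X$ stays away from the curve in at least one time direction. Fix a smooth $\eta(\omega)$, depending on $\hat x$ by rotation, which is $1$ for $\omega\cdot\hat x\ge c_0/2$ and $0$ for $\omega\cdot\hat x\le-c_0/2$.

To \emph{rescale at} $X_0$ means to translate $X_0$ to the origin and apply \eqref{scaling} with $R\approx d(X_0)$, replacing $d$ by $d/R$. In these coordinates $B$ denotes the ball of radius $\rho$ about the origin, and $\zeta$ is a smooth cutoff equal to $0$ for $d\le c$ and to $1$ for $d\ge2c$. The constants $c$ and then $\rho$ are small, depending on $\kappa$.

\begin{lemma}\label{Lemma-micro}
There are convolution operators $\pi_\pm$ of order zero, with kernels supported in $B$ and $\pi_++\pi_-=I$, with the following property. If $f$ is supported in $\{d\le2c\}$, then every $C^k(2B)$ norm of $\pi_\pm G_\pm f$ and $\pi_\pm E_\pm f$ is bounded by any negative Sobolev norm of $f$ on a fixed bounded set, uniformly in $X_0$.
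\end{lemma}
\begin{proof}
Take for $\pi_-$ a smooth homogeneous symbol equal to $\eta(\omega)$ near the null covectors $\pm(1,-\omega)$, and truncate its kernel radially. The cones of points of $3B$ meet $\{d\le2c\}$ in a bounded set away from $3B$. By \eqref{good} they do so only in directions $\omega$ at a positive distance from those where the symbol of $\pi_\pm$ is nonzero. Away from the origin, the kernels of $G_\pm$ and $E_\pm$ are conormal to the cone. The lemma follows.
\end{proof}

\subsection{First estimate for $\phi$}
Let $B'$ be a ball with centre $X$ and radius at most $d(X)/10$. We show that
\begin{equation}\label{phi:01}
\norm\phi_{\A(B')}\lesssim1,\qquad
\norm{G_+(1_{d>d_0}\sigma)}_{\A(B')}\lesssim q(d_0)^{1/2}\quad\text{if }d(X)\ge4d_0.
\end{equation}
Fix a large $R_0$. Let $a(\ell)$ be the supremum of $\norm\phi_{\A(B')}$ over balls of radius $\ell$ with $d(X)\ge R_0+20\ell$. For such a ball, $3B'$ is covered by boundedly many balls admissible for $a(\ell/2)$. Let $\chi$ be a cutoff equal to $1$ on $2B'$ and supported in $3B'$. By Lemma \ref{Lemma-basic},
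$$\norm{\chi\psi}_Y\lesssim q(R_0)^{1/2}(1+a(\ell/2)).$$
Apply Theorem \ref{Thm-prod} to $\chi^2\sigma$ and Lemma \ref{Lemma-far} to the dyadic pieces of $(1-\chi^2)\sigma$. This gives
$$a(\ell)\le C+Cq(R_0)(1+a(\ell/2))^2.$$
Since $\phi$ is bounded, $a(\ell)\lesssim\ell$, and induction on dyadic $\ell$ yields $a\le2C$ if $R_0$ is large. This proves the first bound in \eqref{phi:01}, which is trivial where $d\lesssim R_0$. The second follows from the same splitting.

\subsection{Second estimate for $\phi$}
We now estimate differences. For $j\ge0$ let $\Omega_j(t)$ be the set of $(t',x')$ with $\abs{t'-t}<2^j$ and $2^{j-1}<d<2^{j+1}$. For $\abs h\le2^j/100$ put
$$
W_j(t,h)=2^{-j/2}\norm{\delta_h\psi}_{L^2(\Omega_j(t))}+\norm{\delta_h\phi}_{\A(\Omega_j(t))}.
$$
Fix $\mu=0.99$. We have the a priori bound
\begin{equation}\label{apriori}
W_j\lesssim\min(1,2^j\abs h^\mu).
\end{equation}
Indeed, $\norm{\delta_h\psi(t)}_{L^2}\lesssim\abs h$. So by \eqref{trace} and \eqref{sweep}, each $G_+^R\delta_h\sigma$ is $O(\abs h)$ in $\A$ on a unit ball. The pieces with $R<\abs h$ or $R>\abs h^{-2}$ sum to $O(\abs h)$ by \eqref{dyadic}. Together with \eqref{phi:01} this gives \eqref{apriori}.

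We want to improve this to $(2^{-j}\abs h)^\mu$, so we may assume that $j$ is large and $\abs h\le\rho2^j$. Let $\widetilde W_k$ denote a sum of terms $W_{k'}(t+i2^{k'},h)$ with $\abs{k'-k}+\abs i\lesssim1$, and let $o_j$ denote quantities tending to zero as $j\to\infty$. Let $\chi$ be a cutoff to a ball as in \eqref{phi:01}, with radius $\approx d\approx2^k$, within time $O(2^k)$ of $t$, where $k\ge j$. Since
$$\D\delta_h\psi=i\phi\beta\delta_h\psi+i(\delta_h\phi)\beta\psi(\cdot+h),$$
Lemma \ref{Lemma-basic} and \eqref{phi:01} give
\begin{equation}\label{Ybound}
\norm{\chi\psi}_Y\le o_j,\qquad\norm{\chi\delta_h\psi}_Y\lesssim\widetilde W_k.
\end{equation}

Cover $\Omega_j(t)$ by boundedly many balls of radius $\rho2^j$ and rescale at the centre of one of them. Displayed bounds are written in terms of the original $h$. By \eqref{retadv} and Lemma \ref{Lemma-micro}, on $2B$ we have $\phi=\sum_\pm\pi_\pm\phi_\pm$ up to a term bounded in $C^1$, where $\phi_\pm=G_\pm(\zeta\sigma)$. At distance $R\gg1$, the cones of $4B$ lie in $\{d\approx R\}$. Use Theorem \ref{Thm-prod} near $B$, Lemma \ref{Lemma-far} elsewhere, and \eqref{Ybound}. We obtain
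\begin{equation}\label{phi:02}
\norm{\delta_h\phi_\pm}_{\A(4B)}\lesssim2^{-j}\abs h+o_j\sum_{k\ge j}2^{(j-k)/2}\,\widetilde W_k(t,h).
\end{equation}
Apart from a point mass, the kernel of $\pi_\pm$ is a sum of dyadic pieces of mean zero. Hence
\begin{equation}\label{riesz}
\norm{\delta_h\pi_\pm u}_{\A(B)}\lesssim\norm{\delta_hu}_{\A(4B)}+\int_{\abs{h'}\lesssim\rho2^j}\min\Bigl(1,\frac{\abs h}{\abs{h'}}\Bigr)\norm{\delta_{h'}u}_{\A(4B)}\frac{dh'}{\abs{h'}^4}.
\end{equation}

\subsection{First estimate for $\psi$}
Let $J$ be a large integer and $\eps>0$. We claim that for all sufficiently large $j$,
\begin{equation}\label{psi:01}
2^{-j/2}\norm{\delta_h\psi}_{L^2(\Omega_j(t))}\le C_{J,\eps}2^{-j}\abs h+\eps\sum_{k=j}^{j+J}\widetilde W_k+Cv(t).
\end{equation}
Here $v(t)=2^{-(j+J)/2}\norm{\delta_h\psi}_{L^2(\Sigma_t)}$, and $\Sigma_t$ is the part of the shell
$$\bigl|\abs{x'-x(t)}-\abs{t'-t}\bigr|\lesssim2^j$$
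on which $\abs{t'-t}\approx2^{j+J}$.

Rescale as before. Let $u=\zeta\zeta_J\delta_h\psi$, where $\zeta_J$ cuts off to times $\lesssim2^J$. On $B$ we have $\delta_h\psi=\sum_\pm\pi_\pm E_\pm\D u$, and only the values of $\D u$ on the cones of $2B$ matter. Put $V=G_+(1_{d\le d_0}\sigma)$, defined in the original coordinates, and write
$$
\D u=(\D\zeta)\zeta_J\delta_h\psi+\zeta\zeta_J'\delta_h\psi+i\zeta\zeta_J(\delta_h\phi)\beta\psi(\cdot+h)+i(\phi-V)\beta u+iV\beta u.
$$
The rescaled $\delta_h\psi$ is $O(2^{-j}\abs h)$ in $H^{-1}$ on bounded sets. So the first term contributes $O(2^{-j}\abs h)$, by Lemma \ref{Lemma-micro}. The second contributes $O(v(t))$, by the energy inequality. By Lemma \ref{Lemma-basic}, \eqref{phi:01} and \eqref{Ybound}, the third and fourth contribute $O(o_j+q(d_0)^{1/2})\sum_k\widetilde W_k$. We fix $d_0$ to make this small.

For the last term, the cone of a point $X$ meets $\{d\le d_0\}$ during a time $O(d_0)$. So \eqref{trace} gives $\abs V\lesssim d_0/d$ for $d\ge4d_0$. After rescaling, $V$ is thus a free wave bounded by $Cd_0$ near the support of $u$. Let $\varrho$ be a mollifier at a small scale $\delta$. Then $\varrho*\delta_h\psi=O(2^{-j}\abs h/\delta)$ in $L^2(B)$, and it suffices to estimate $\delta_h\psi-\varrho*\delta_h\psi$. By duality we must pair $V\beta u$ with $E_\mp\pi_\pm^*(g-\check\varrho*g)$, where $g$ is a unit vector of $L^2(B)$ and $\check\varrho(X)=\varrho(-X)$. Locally this spinor is bounded in $Y$ and is $O(\delta)$ in $H^{-1}$. Lemma \ref{Lemma-transp}, a partition of unity and \eqref{Ybound} now give \eqref{psi:01}, if $\delta$ is small.

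\subsection{Closing the estimates}
The term $v$ is not small pointwise, but it is small on average. For $2\le p<\infty$ let
$$[g]_p=\limsup_{L\to\infty}\Bigl(\frac1L\int_0^L\abs g^p\,dt\Bigr)^{1/p},$$
a translation invariant seminorm. Since $\kappa<1$, a given point lies in $\Sigma_t$ only for a set of $t$ of measure $O(2^j)$. So $v\lesssim\widetilde W_{j+J}$, and the mean of $v^2$ over an interval of length $2^{j+J}$ is $\lesssim2^{-J}\widetilde W_{j+J}^2$. Hence
\begin{equation}\label{average}
[v]_p\lesssim2^{-J/p}[\widetilde W_{j+J}]_p,
\end{equation}
with a constant independent of $p$ and $J$. For $\delta>0$ put
$$
m_j(h)=(2^{-j}\abs h)^\mu+\delta\,(2^j\abs h^\mu)^{1/(2p)},\qquad
\Lambda=\sup_{j,h}\frac{[W_j(\cdot,h)]_p}{m_j(h)}.
$$
By \eqref{apriori}, $\Lambda<\infty$. The weights satisfy
$$
\sum_{k\ge j}2^{(j-k)/2}m_k\lesssim m_j,\qquad2^{-J/p}m_{j+J}\le2^{-J/(2p)}m_j,
$$
and the integral in \eqref{riesz} maps $m_k(h')$ to $O(m_k(h))$. Choose $J$ large, then $\eps$ small, then $j_0$ large. Then \eqref{phi:02}--\eqref{average} give
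$$[W_j]_p\le(C+\Lambda/2)m_j\qquad\text{for }j\ge j_0.$$
For $j<j_0$ the same holds by \eqref{apriori}. The constant $C$ depends on $p$ but not on $\delta$, so $\Lambda$ is finite for $\delta=0$.

Now repeat the argument with $\delta=0$. This time $m_{j+J}=2^{-J\mu}m_j$, so all choices are independent of $p$, and $\Lambda$ is bounded uniformly in $p$. Letting $p\to\infty$, we see that for each $j$ and $h$,
\begin{equation}\label{holder}
W_j(t,h)\le C(2^{-j}\abs h)^\mu
\end{equation}
outside a set of $t>0$ of density zero. Enumerate the triples $(i,j,h)$ with $i\in\mathbb Z$ and $h$ rational, and choose $t_n\to\infty$ so that \eqref{holder} holds at $t=t_n+i$ for the first $n$ of them. The corresponding limit satisfies \eqref{holder} for all $t$, with a larger $C$. We replace our solution by it.

\subsection{Higher regularity}
For a function space $Z$ let
$$\norm w_{Z,\nu}=\sup_Xd(X)^\nu\norm{w(X+d(X)\,\cdot)}_{Z(B)}.$$
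Put $Z^s=H^s\cap W^{s-1/2,4}$. We claim that for $(w,\nu)=(\phi,1)$ or $(\psi,3/2)$,
\begin{equation}\label{transfer}
\begin{aligned}
\norm w_{W^{s,4},\nu}&\lesssim\norm w_{L^1,\nu}+\norm{\square w}_{W^{s,4/3},\nu+2}&&(s>0),\\
\norm w_{Z^s,\nu}&\lesssim\norm w_{L^1,\nu}+\norm{\square w}_{H^{s-1},\nu+2}&&(s>1/2).
\end{aligned}
\end{equation}

First, $w=G_\pm\square w$, the dyadic pieces being summed as distributions. For $\phi$ this is \eqref{retadv}. For $\psi$, cut off to times $\lesssim R$ and test the commutator against $G_\mp g$ with $g\in C_c^\infty$. This function and its gradient are $O(1/R)$ and supported in a shell of bounded thickness, so the error is $O(q(cR)^{1/2})\to0$.

Now rescale at $X_0$ and write $w=\sum_\pm\pi_\pm G_\pm\square(\zeta w)$ on $B$. The contribution of $[\square,\zeta]w$ is bounded by $\norm w_{L^1,\nu}$, by Lemma \ref{Lemma-micro}. So is $\varrho*w$, where $\varrho$ is a fixed mollifier with many vanishing moments. Consider the part of $\zeta\square w$ at distance $2^k$. By Strichartz's estimate $G_\pm:L^{4/3}\to L^4$ \cite{s1977}, its contribution to $w-\varrho*w$ in the first line of \eqref{transfer} carries the factor $2^{-k(s+\nu-1)}$. By the energy and $L^4$ Strichartz estimates, in the second line it carries $2^{-k(s+\nu-3/2)}$. Both are summable, which proves \eqref{transfer}.

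In the rest of this paragraph, membership in a space refers to these weighted norms. By \eqref{holder}, $\psi\in H^{0.98}$, and by \eqref{phi:01}, $\phi\in L^1$. Sobolev embedding, the fractional Leibniz rule and \eqref{transfer} give in turn
$$\sigma\in W^{0.96,4/3},\qquad\phi\in W^{0.96,4},\qquad\phi\psi\in H^{0.9},\qquad\psi\in Z^{0.9}.$$
Suppose $\psi\in Z^s$ with $s\ge0.9$. Then $\sigma\in H^{s-1/2}$ and $\phi\in Z^{s+1/2}$. By interpolation and embedding,
$$\partial\phi,\ \phi^2\in W^{s-0.8,20/7}\cap L^{10/3},\qquad\psi\in W^{s-0.8,5}\cap L^{20/3}.$$
By \eqref{square}, $\square\psi\in H^{s-0.8}$, so $\psi\in Z^{s+0.2}$. Induction proves \eqref{symbol}.

The proof of \eqref{transfer} also works with $d^{3/2}$ replaced by a weight $\varpi(d)$ such that $\varpi(d)d^{-3/2}$ is nondecreasing and $\varpi(2d)\le4\varpi(d)$. Since \eqref{square} is linear in $\psi$, we get, uniformly in $\varpi$,
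\begin{equation}\label{cacc}
\sup\varpi(d)d^k\abs{\partial^k\psi}\le C_k\sup\varpi(d)\abs\psi.
\end{equation}

\section{Proof of rigidity: stationarity}\label{section4}
We use repeatedly that, by interpolation, $w\in S^0$ and $\abs w\lesssim d^{-s}$ imply $w\in S^{s-}$.

\subsection{Integrals over null lines}
Let $w\in S^s$ be real, with $s>0$. For $\abs\omega=1$, $u\in\R$ and $z\in\omega^\perp\cong\C$ put
$$K_w(u,z)=\int_\R\partial_zw(u+r,z+r\omega)\,dr.$$
The curve $(t,x(t))$ meets the null plane $t-\omega\cdot x=u$ once, say at $z=z(u)$ and $r=r(u)$. The function $z(u)$ is Lipschitz, and $d\approx1+\abs{z-z(u)}+\abs{r-r(u)}$ on this plane. Hence
\begin{equation}\label{K}
\abs{\partial_u^kK_w}\lesssim\angles{z-z(u)}^{-s-k},\qquad
4\partial_{\bar z}K_w=-\int_\R\square w(u+r,z+r\omega)\,dr.
\end{equation}
On the cone $X+r(1,\omega)$, $r\in\R$, with $\nabla_\perp$ the part of $\nabla$ orthogonal to $\omega$, we have
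$$r\square w=\partial_r\bigl[r(\partial_t-\omega\cdot\nabla)w-w\bigr]-\operatorname{div}_\omega\nabla_\perp w.$$
Integrate against $\eta$ for $r>0$ and against $\eta-1$ for $r<0$:
\begin{multline}\label{rep}
4\pi w(X)=\int_{S^2}\Bigl(\eta\int_0^\infty r\,\square w\,dr+(1-\eta)\int_{-\infty}^0\abs r\,\square w\,dr\\
-\nabla_\omega\eta\cdot\int_\R\nabla_\perp w\,dr\Bigr)\,d\omega.
\end{multline}
Only half-lines as in \eqref{good} occur here, so the formula also applies to functions which are singular on the curve. The last integral is given by $K_w$ at points with $\angles{z-z(u)}\gtrsim d(X)$.

\begin{lemma}\label{Lemma-line}
Let $k\ge1$ be an integer, $w\in S^{k-}$ and $\square w\in S^{k+3-}$. Then
\begin{equation}\label{laurent}
K_w=a(\omega)(z-z(u))^{-k}+O\bigl(\abs{z-z(u)}^{-k-1+}\bigr)\quad\text{for }\abs{z-z(u)}\ge1.
\end{equation}
If $a\equiv0$, then $w\in S^{k+1-}$. Otherwise there is a velocity $v$, $\abs v<1$, with
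\begin{equation}\label{straight}
\abs{x(t)-x(s)-v(t-s)}\lesssim\angles{t-s}^{0+}.
\end{equation}
\end{lemma}
\begin{proof}
Expanding the Cauchy integral of $\partial_{\bar z}K_w$ about $z(u)$ gives \eqref{laurent}. Lower powers are absent, and $a$ does not depend on $u$, by the first bound in \eqref{K}. Also $a$ is continuous in $\omega$. If $a\equiv0$, apply \eqref{rep}.

Suppose $a(\omega)\ne0$. For $L\ge1$ let $\Delta_L$ be the centred second difference in $u$ with step $L$, and consider
$$I(R)=\oint_{\abs{z-z(u)}=R}(z-z(u))^k\Delta_LK_w\,dz.$$
By \eqref{laurent}, $I(CL)=2\pi ika\,\Delta_Lz(u)+O(L^{0+})$. By \eqref{K}, $I(R)\to0$ as $R\to\infty$, and $\partial_{\bar z}\Delta_LK_w=O(L^2R^{-k-4+})$ at radius $R\ge CL$. Stokes' theorem gives $I(CL)=O(L^{0+})$, so $\Delta_Lz=O(L^{0+})$. Dyadic telescoping now yields a constant $b$ with
$$z(u+L)-z(u)=bL+O(L^{0+}).$$
Thus every chord of the curve of length $L$ is within $O(L^{0+})$ of the two-plane $\{z=bu\}$, which contains $(1,\omega)$. This holds for an open set of $\omega$, and a two-plane contains at most two null directions. Intersecting two distinct planes, we obtain \eqref{straight}.
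\end{proof}

We also need a weighted estimate. Let $x=r\omega$ be polar coordinates and let
$$\mathcal P=\square+r^{-2}\mathcal B(\omega),$$
with $\mathcal B$ a smooth Hermitian matrix. For $\phi=e/r$, equation \eqref{square} is $\mathcal P\psi=0$ with $\mathcal B=e^2+ie\beta\,\alpha\cdot\omega$.

\begin{lemma}\label{Lemma-weight}
Let $s\ge3/2$, and let $w$ be smooth with bounded derivatives and supported in $r_0\le r\le L$. Then, in $L^2(e^{-\abs t/L}dt\,r^{-1}dr\,d\omega)$,
$$\norm{r^sw}\lesssim\log(L/r_0)\norm{r^{s+2}\mathcal Pw}.$$
\end{lemma}
\begin{proof}
With $y=\log r$ and $v=r^sw$,
$$r^{s+2}\mathcal Pw=r^2v_{tt}-v_{yy}+(2s-1)v_y+\mathcal Lv,$$
where $\mathcal L$ is self-adjoint on the sphere and independent of $t,y$. The real inner product of the right side with $v_y$ is at least
$$(2s-1)\norm{v_y}^2+\norm{rv_t}^2-\norm{rv_t}\norm{v_y},$$
since $r\le L$. So $\norm{v_y}\lesssim\norm{r^{s+2}\mathcal Pw}$, and we conclude by Poincar\'e's inequality in $y$.
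\end{proof}

\subsection{Third estimate for $\phi$}\label{sub-coulomb}
Let $R_n\to\infty$ and apply \eqref{scaling} about points of the curve. Along a subsequence, the curves converge to a Lipschitz curve $x_\infty$ and the sources converge to a measure $\mathfrak q(t)\delta_{x_\infty(t)}$. The fields converge to some $\phi_\infty$, in $W^{1,1}_{\rm loc}$ and smoothly off the curve. We claim that \emph{either $\phi_\infty=0$, or $x_\infty$ is a line and $\phi_\infty=e/r$ in its rest frame}.

Indeed, by \eqref{K}, $K_{\phi_\infty}=a(\omega)/(z-z(u))$ with $a$ independent of $u$, and
\begin{equation}\label{LW}
\mathfrak q(t)=-4\pi a(\omega)\bigl(1-\omega\cdot\dot x_\infty(t)\bigr)
\end{equation}
for almost every $t$. Comparing two times, we see that either $\mathfrak q=0$, or $\mathfrak q$ and $\dot x_\infty$ are constant. After subtracting the corresponding Coulomb field, the right side of \eqref{rep} vanishes. This proves the claim.

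\subsection{Second estimate for $\psi$}
We show that
\begin{equation}\label{psi:02}
\psi\in S^{2-}.
\end{equation}
Suppose that $d^s\abs\psi$ is unbounded for some $s\in(3/2,2)$. Let $\varpi_n(d)=d^{3/2}\min(d,n)^{s-3/2}$ and choose $X_n$ at which $\varpi_n\abs\psi$ is at least half its supremum. Then $d(X_n)\to\infty$. Rescale by $d(X_n)$ as in Section \ref{sub-coulomb}, and normalize $\psi$ to have modulus one at $X_n$. By \eqref{cacc} we obtain a nonzero solution of $\D\psi_\infty=i\phi_\infty\beta\psi_\infty$ off the curve, with
\begin{equation}\label{model}
\abs{\partial^k\psi_\infty}\lesssim(r^{-s}+r^{-3/2})r^{-k},\qquad r=\abs{x-x_\infty(t)}.
\end{equation}

If $\phi_\infty=0$, then for each real component $w$ of $\psi_\infty$ the function $K_w$ is holomorphic for $z\ne z(u)$. It has at most a simple pole and decays faster than $1/\abs z$. So $K_w=0$, and $w=0$ by \eqref{rep}.

Otherwise pass to the rest frame, where $\mathcal P\psi_\infty=0$. Let $w$ be the convolution in time of $\psi_\infty$ with a function whose Fourier transform lies in $C_c^\infty(\R\setminus\{0\})$. By \eqref{model}, $w$ decays rapidly as $r\to\infty$. Cut $w$ off to $1/L\le r\le L$, apply Lemma \ref{Lemma-weight} with exponent $10$, and let $L\to\infty$. We get $w=0$, so $\psi_\infty$ is independent of $t$. The Dirac equation then reads
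$$r\partial_r(r\psi_\infty)=\bigl(\mathsf K+ie(\alpha\cdot\omega)\beta\bigr)(r\psi_\infty),$$
where $\mathsf K=1+\sum_j\sigma^j(-ix\times\nabla)_j$ acts on both halves of the spinor. Its eigenvalues are the nonzero integers, it anticommutes with $\alpha\cdot\omega$, and it commutes with $\beta$. The operator on the right is therefore self-adjoint with square $\mathsf K^2+e^2\ge1$. So each mode of $r\psi_\infty$ is a multiple of $r^\lambda$ with $\abs\lambda\ge1$, and \eqref{model} forces $\psi_\infty=0$. This contradiction proves \eqref{psi:02}.

\subsection{The motion of the centre}\label{sub-centre}
Now $\sigma\in S^{4-}$, and Lemma \ref{Lemma-line} applies to $\phi$ with $k=1$. If it gives $\phi\in S^{2-}$, then $\psi\in S^{k-}$ implies $\square\psi\in S^{k+3-}$ by \eqref{square}. In that case we apply the lemma to the components of $\psi$ with $k=2,3,\dots$. So one of the following holds:
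\begin{itemize}
\item[(A)] $\phi\in S^{2-}$ and $\psi\in S^\infty:=\bigcap_sS^s$;
\item[(B)] \eqref{straight} holds.
\end{itemize}

In case (B) make a Lorentz transformation so that $v=0$. It preserves the classes $S^s$, since $d$ is comparable to one plus the Euclidean distance to the curve. The coefficient $a(\omega)$ of $\phi$ in \eqref{laurent} is unchanged by the limit of Section \ref{sub-coulomb}. By \eqref{LW} it is a constant $-e$, possibly zero. Fix $t_0$ and put $r=\abs{x-x(t_0)}$. Since $K_{e/r}=-e/z$ when $x(t_0)=0$, formula \eqref{rep} together with \eqref{laurent} and \eqref{straight} gives $\phi-e/r=O(r^{-2+})$ at time $t_0$. By \eqref{straight} and interpolation, for each $\eps>0$ and large $L$,
\begin{equation}\label{phi:04}
\abs{\partial^k(\phi-e/r)}\lesssim L^\eps r^{-2-k}\qquad\text{if }\abs{t-t_0}\le L,\quad L^\eps\le r\le L.
\end{equation}

\subsection{Estimates for the time derivatives}
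In case (B) put $\psi'=\partial_t\psi$ and $\phi'=\partial_t\phi$. We show that
\begin{equation}\label{flat}
\psi',\phi'\in S^\infty.
\end{equation}
With $\mathcal P$ the operator belonging to $e/r$, these functions satisfy
\begin{equation}\label{linearized}
\begin{aligned}
\mathcal P\psi'&=\bigl(i\beta\D(\phi-e/r)-\phi^2+e^2/r^2\bigr)\psi'+\bigl(i\beta\D\phi'-2\phi\phi'\bigr)\psi,\\
\square\phi'&=2\operatorname{Re}\ip{\beta\psi}{\psi'}.
\end{aligned}
\end{equation}
Suppose that $\psi',\phi'\in S^{s-}$, as is true for $s=2$. Fix $t_0$ and a large $R$, and translate so that $t_0=0$ and $x(0)=0$. Let $\eps$ be small. On the set $\abs t\le R^{s+2}$, $R^\eps\le r\le R^{s+2}$ we have $d\approx r$. By \eqref{psi:02} and \eqref{phi:04}, on this set
$$\abs{\mathcal P\psi'}\lesssim R^\eps r^{-s-3}.$$

Let $\varrho_L$ be a compactly supported mollifier in time, at scale $L$, with sufficiently many vanishing moments. Take dyadic numbers $L_0\approx R^{1-\eps}$ and $L_1\approx R^{s+1}$. At $t=0$, $r\approx R$, both $\psi'-\varrho_{L_0}*\psi'$ and $\varrho_{L_1}*\psi'$ are $O(R^{-s-1})$. The first is so by \eqref{symbol}, and the second because $\psi'$ is the time derivative of a bounded function.

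It remains to estimate $w=(\varrho_{L/2}-\varrho_L)*\psi'$ for dyadic $L_0<L\le L_1$. Put $L'=R^{2\eps}L$. Cut $w$ off to $R^\eps\le r\le L'$ and $\abs t\le R^\eps L'$, and apply Lemma \ref{Lemma-weight} with $L'$ and $s+1$ in place of $L$ and $s$. The time cutoff causes an exponentially small error. The outer cutoff is negligible, since by \eqref{symbol} $w$ and its derivatives are bounded there by a high power of $L/L'$. The inner cutoff and the source contribute $O(R^{C\eps})$ to $r^{s+3}\mathcal Pw$. Hence
$$\norm{r^{s+1}w}\lesssim R^{C\eps}L'^{1/2}\qquad\text{on }r\approx R,\ \abs t\le L'.$$
The same holds for $L\partial_tw$. By Sobolev's inequality in $t$, the mean square of $w(0,\cdot)$ over $r\approx R$ is $O(R^{-2s-2+C\eps})$.

Summing over $L$ and interpolating gives $\psi'\in S^{s+1-}$. Then $\square\phi'\in S^{s+3-}$, and the same argument with $\mathcal P=\square$ gives $\phi'\in S^{s+1-}$. This proves \eqref{flat}.

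\subsection{Unique continuation}
In case (A) put $(\psi',\phi')=(\psi,0)$ and $\mathcal P=\square$. We treat both cases together and show that $\psi'$ and $\phi'$ vanish at any given time. Take this time to be $0$, with $x(0)=0$. Put
$$\bar r=r+1=e^y\cosh\xi,\qquad t=e^y\sinh\xi,\qquad f=\bar r^2-t^2=e^{2y},$$
and work in $y\ge y_0$, where $y_0>0$ is arbitrary. There $r\approx\bar r\approx d$ and $1\le f\le\bar r^2$. By \eqref{psi:02}, \eqref{phi:04} and \eqref{linearized}, or by \eqref{square} in case (A),
\begin{equation}\label{ineq}
\abs{\mathcal P\psi'}\lesssim\bar r^{-23/8}(\abs{\psi'}+\abs{\phi'})+\bar r^{-15/8}\abs{\partial\phi'},\qquad
\abs{\square\phi'}\lesssim\bar r^{-15/8}\abs{\psi'}.
\end{equation}

Let $H(y)=y+2e^{-y/4}$. For $w\in S^\infty$ supported in $y\ge y_0$ and large $\tau$ we claim, in $L^2(r^2e^{2\tau H}dy\,d\xi\,d\omega)$,
\begin{equation}\label{carleman}
\tau\norm{f^{-1/16}w}+\norm{f\bar r^{-3/2}\partial w}\lesssim\tau^{-1/2}\norm{f\mathcal Pw}.
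\end{equation}
To prove this put $v=e^{\tau H}rw$, $g=e^{\tau H}rf\mathcal Pw$, $\Xi=f/r^2$ and $\mathcal L=-\Delta_\omega+\mathcal B$. Then
$$g=v_{\xi\xi}-v_{yy}+2\tau H'v_y+(\tau H''-\tau^2H'^2)v+\Xi\,\mathcal Lv.$$
Since $\partial_y\Xi=-2\Xi/r$, integration by parts in $dy\,d\xi\,d\omega$ gives
$$
\operatorname{Re}\int\ip g{v_y}=\int2\tau H'\abs{v_y}^2+\Bigl(\tau^2H'H''-\frac\tau2H'''\Bigr)\abs v^2+\frac\Xi r\ip{\mathcal Lv}v.
$$
Here $H'\approx1$, $H''\approx f^{-1/8}$, $H'''<0$ and $\Xi/r\lesssim f^{-1/2}$. Hence
$$\int\tau\abs{v_y}^2+\tau^2f^{-1/8}\abs v^2+f\bar r^{-3}\abs{\nabla_\omega v}^2\lesssim\tau^{-1}\int\abs g^2.$$
Pairing $g$ with $v/\bar r$ gives the same bound for $\int\abs{v_\xi}^2/\bar r$. Finally
$$\abs{\partial u}\lesssim\bar rf^{-1}(\abs{u_y}+\abs{u_\xi})+r^{-1}\abs{\nabla_\omega u}$$
for any $u$, and \eqref{carleman} follows. The proof is unchanged if $\tau H$ is replaced by $\tau H-y/4$, which inserts a factor $f^{-1/8}$ in all three norms.

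Cut off $\psi'$ and $\phi'$ between $y_0$ and $2y_0$. Apply \eqref{carleman} to $\psi'$, and the version with $f^{-1/8}$ to $\phi'$. We have
$$
f\bar r^{-23/8}\le f^{-7/16},\qquad f\bar r^{-15/8}\le f^{7/8}\bar r^{-3/2},\qquad f^{7/8}\bar r^{-15/8}\le f^{-1/16}.
$$
So for large $\tau$ the terms from \eqref{ineq} are absorbed, leaving an error $O(e^{\tau H(2y_0)})$. Letting $\tau\to\infty$, we find $\psi'=\phi'=0$ for $y>2y_0$. As $y_0$ was arbitrary, they vanish on $t=0$.

\subsection{Conclusion}
In case (A) we have shown that $\psi=0$. In case (B) the solution is static:
$$-i\alpha\cdot\nabla\psi=\phi\beta\psi,\qquad-\Delta\phi=\sigma,\qquad\psi\in S^{2-},\quad\phi\in S^1.$$
Pair the first equation with $\psi$ and with $x\cdot\nabla\psi+\frac32\psi$. This gives
$$\int\phi\sigma\,dx=\int\ip{-i\alpha\cdot\nabla\psi}\psi\,dx=-\int(x\cdot\nabla\phi)\sigma\,dx.$$
By the second equation, the left side is $\norm{\nabla\phi}_{L^2}^2$ and the right side is $\frac12\norm{\nabla\phi}_{L^2}^2$. So $\phi=0$, and $\psi$ is harmonic and tends to zero. Thus $\psi=0$, and Theorem \ref{Thm-rigid} is proved.

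\section{Proof of the main theorems}\label{section5}

\subsection{Persistent concentration}
\begin{lemma}\label{Lemma-persist}
Let $L,c>0$. There is no sequence of uniformly bounded solutions of \eqref{DKG} on $[-n,n]\times\R^3$, with masses tending to zero, such that
\begin{equation}\label{conc}
\sup_x\int_{\abs{y-x}\le L}\abs{\psi_n(t,y)}^2\,dy\ge c\qquad\text{for all }\abs t\le n.
\end{equation}
\end{lemma}
\begin{proof}
By a \emph{family} we mean a finite list of massless solutions on $\R^{1+3}$, obeying the given bounds and each of charge at least $c$, such that at every time some member satisfies \eqref{conc}.

Given a sequence as in the lemma, select spatial translations whose mutual distances tend to infinity and along which the solutions converge weakly to limits of charge at least $c$. The sum of these charges is at most the lower limit of the original charges. So, after passing to subsequences, we reach a finite selection which cannot be enlarged along any further subsequence. The spinors converge locally in $L^2$, locally uniformly in time. By maximality, at each time \eqref{conc} is inherited by one of the limits. Thus a family exists.

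The same construction applies to a sequence of families of bounded total charge, treating different members as infinitely far apart. Hence there are families of minimal total charge. Take one with the largest number of members, and apply the construction to its translates by arbitrary times $t_n$. No charge can be lost, so every member yields at least one limit. The number of members cannot increase, so it yields exactly one, with the same charge. Therefore each member has an orbit which is precompact in $L^2$ modulo translations. This contradicts Theorem \ref{Thm-rigid}.
\end{proof}

Summing the Gagliardo-Nirenberg inequality over unit cubes gives, on $\R^3$,
\begin{equation}\label{GN}
\norm f_{L^3}^3\lesssim\norm f_{H^1}^{5/2}\sup_x\norm f_{L^2(\abs{y-x}\le1)}^{1/2}.
\end{equation}
So Theorem \ref{Thm-main-2} follows by applying Lemma \ref{Lemma-persist} to time translates.

\subsection{A priori bounds}
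We turn to Theorem \ref{Thm-main}. The Klein-Gordon kernel differs from that of $G_+$ by a bounded function. So on $[0,T)$ we have $\phi=G_+(1_{t>0}\sigma)+O(1)$, and \eqref{dyadic} gives the first of the bounds
\begin{equation}\label{bounds}
\norm{\phi(t)}_{L^\infty}\lesssim N(t),\qquad\norm{\partial\phi(t)}_{L^2}^2\lesssim N(t).
\end{equation}
The second follows from conservation of the energy
$$\int\ip{(-i\alpha\cdot\nabla+(M-\phi)\beta)\psi}\psi+\tfrac12\abs{\partial\phi}^2+\tfrac12m^2\phi^2\,dx$$
and $\abs{\int\phi\sigma\,dx}\lesssim\norm{\nabla\phi}_{L^2}N^{1/2}$.

Suppose $N$ were bounded, and let $Z(t)=1+\sup_{s\le t}\norm{\psi(s)}_{H^2}$. Then $\norm\psi_{L^\infty}\lesssim Z^{1/2}$, hence $\norm\sigma_{H^1}+\norm\phi_{H^2}\lesssim Z^{1/2}$ and $\norm{\phi\psi}_{H^2}\lesssim Z$. By Gronwall's inequality the solution would extend past $T$. Thus $N(t)\to\infty$.

Let $\mu_L(t)$ be the supremum in the first assertion of the theorem, at time $t$. In $G_+\sigma$, the parts with $r\le1/(LN)$ or $r\ge L/N$ are $O(NL^{-1/2})$ by \eqref{dyadic}. The rest is at most $C_LN\mu_{3L}^{1/2}$, by a localized form of \eqref{trace} and finite speed of propagation. Together with the rescaled form of \eqref{GN}, this shows that the first assertion implies the second.

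By a diagonal argument it remains to rule out that $\mu_L(t)\ge c>0$ for some $L$ and all $t$ near $T$. Assume this, and choose $t_k$ with $N(t_k)=2^k$. If $2^k(t_{k+1}-t_k)$ is unbounded, apply \eqref{scaling} with $R=2^{-k}$ about the midpoints of the long intervals. By \eqref{bounds} we obtain a sequence which contradicts Lemma \ref{Lemma-persist}.

\subsection{The self-similar rate}
In the remaining case $N(t)\lesssim(T-t)^{-1}$. Then
$$\norm{\phi(t)}_{\dot H^{3/2}}\lesssim1+\int_0^t\norm\sigma_{\dot H^{1/2}}\,ds\lesssim1+\int_0^tN^2\,ds\lesssim N(t).$$
So $\frac d{dt}\norm{\nabla\psi}_{L^2}\lesssim\norm{\nabla\phi}_{L^3}\norm\psi_{L^6}\lesssim N^2$, and therefore $N(t)\approx(T-t)^{-1}$.

The measures $\abs{\psi(t)}^2dx$ are tight and have a weak limit as $t\to T$, which has an atom by our assumption. Move the atom and the time $T$ to the origin. By finite speed of propagation, for every $K\ge1$ the charge in $\abs x\le K\abs t$ tends to the mass of the atom as $t\to0$. Apply \eqref{scaling} with $R\to0$. In the limit we obtain, for $t<0$, a nonzero $\psi$ and a real $\phi$ with
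\begin{equation}\label{selfsim}
\D\psi=i\phi\beta\psi,\qquad\operatorname{supp}\psi\subset\{\abs x\le\abs t\},\qquad
\norm{\nabla\psi(t)}_{L^2}+\norm{\phi(t)}_{L^\infty}\lesssim\abs t^{-1}.
\end{equation}

The conformal map given by $\tilde t\pm\tilde r=(1-t\mp r)^{-1}-\frac12$ sends the backward cone onto the diamond $\abs{\tilde t}+\tilde r<\frac12$. By conformal covariance, $\psi$ becomes a solution $\tilde\psi$ of the Dirac equation with the same current three-form and with potential $((1-t)^2-r^2)\phi$. This potential is bounded away from the two tips of the diamond.

Extended by zero, $\tilde\psi$ solves the equation everywhere off the tips. On the future boundary this is clear from \eqref{selfsim}. For the past boundary, let $\theta$ be a clock depending on $t/R$ and increasing from $0$ to $1$ on $[-2R,-R]$. By \eqref{selfsim} and Poincar\'e's inequality, the integral of $d\theta[\psi]$ over $\{\abs t-r\le K\}$ is $O(K^2/R^2)$. This integral is conformally invariant. By Cauchy-Schwarz, the error caused by the cutoff $\theta$ then tends to zero in $L^1$ away from the tips as $R\to\infty$.

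Let $\Phi=\tilde r^2-\tilde t^2/4$, and suppose that its maximum on the support of $\tilde\psi$ is positive. It is attained at a point $X_0$ which is not a tip, and there the level surface is strongly pseudoconvex for $\square$. By \cite[Sections 28.2 and 28.3]{h1985} there is a weight $\varphi$ near $X_0$, vanishing at $X_0$ and negative on the rest of $\{\Phi\le\Phi(X_0)\}$, such that
$$\tau^{1/2}\norm{e^{\tau\varphi}w}_{H^1_\tau}\lesssim\norm{e^{\tau\varphi}\square w}_{L^2}$$
for large $\tau$ and $w$ supported near $X_0$. Here $H^s_\tau$ is defined by the multiplier $(\tau^2+\abs D^2)^{s/2}$. Commuting with this multiplier for $s=-1$ causes an error which is absorbed. Since $\square=(\partial_t-\alpha\cdot\nabla)\D$, we get
$$\tau^{1/2}\norm{e^{\tau\varphi}w}_{L^2}\lesssim\norm{e^{\tau\varphi}\square w}_{H^{-1}_\tau}\lesssim\norm{e^{\tau\varphi}\D w}_{L^2}.$$
Apply this to a cutoff of $\tilde\psi$, absorb the bounded potential and let $\tau\to\infty$. It follows that $\tilde\psi=0$ near $X_0$, a contradiction.

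Hence $\tilde\psi=0$ where $\tilde r>\abs{\tilde t}/2$. Its conserved charge is therefore zero, contrary to $\psi\ne0$. The proof of Theorem \ref{Thm-main} is complete.

\end{document}
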